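\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A local Ricci pinching inequality for calibrated $G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how close to Einstein the metric of a calibrated (closed) $G_2$-structure can be. We prove that on every relatively compact ball of radius $r$ the infimum of $\Scal^2-4.77\,|\Ric|^2$ is at most $C/r^4$, where $C$ is a universal constant. No completeness, symmetry, curvature bound or volume bound is assumed. The exponent of $r$ is optimal, and the coefficient $4.77$ cannot be taken smaller than $81/17=4.7647\ldots$. We also obtain an analogue of Bryant's integral inequality on complete manifolds. The non-existence of non-flat Einstein calibrated $G_2$-structures on solvmanifolds, and Payne's pinching theorem for complete manifolds, are special cases.
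\end{abstract}

\maketitle

\section{Introduction}

A $G_2$-structure on a $7$-manifold $M$ is given by a $3$-form $\varphi$ whose stabilizer at each point is the compact exceptional Lie group $G_2$. It determines an orientation and a Riemannian metric $g=g_\varphi$. When $\varphi$ is parallel, the holonomy of $g$ is contained in $G_2$ and $g$ is Ricci-flat. When $\varphi$ is only closed, the structure is called \emph{calibrated}. In this case the scalar curvature is non-positive, and it vanishes identically only if $\varphi$ is parallel.

Calibrated $G_2$-structures are the counterpart of almost-K\"ahler structures, and the counterpart of the Goldberg conjecture asks whether a calibrated $G_2$-structure with Einstein metric has to be parallel. For compact manifolds this was proved by Cleyton and Ivanov \cite{CI} and by Bryant \cite{Bryant}. In fact, by \cite[Corollary 3]{Bryant}, on a compact manifold
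\begin{equation}\label{bryant}
\int_M\Scal^2\le 3\int_M|\Ric|^2,
\end{equation}
whereas an Einstein metric satisfies $\Scal^2=7|\Ric|^2$.

In the non-compact case, Fern\'andez, Fino and Manero \cite{FFM} used the classification of $7$-dimensional Einstein solvmanifolds to show that a left-invariant calibrated $G_2$-structure on a solvable Lie group is Einstein only if it is flat. Payne \cite{Payne} extended the non-existence to all complete manifolds. By comparing a lower bound for the volume growth with the Bishop--Gromov inequality, he showed that a complete calibrated $G_2$-structure cannot satisfy $-k_2\,g\le\Ric\le-k_1\,g<0$ with $k_1/k_2>(7/18)^{1/4}\approx0.79$. He also bounded the length of geodesics when such a metric is incomplete.

On the other hand, \eqref{bryant} does not extend to non-compact manifolds. Lauret \cite{Lauret} found a solvmanifold with a calibrated $G_2$-structure for which $\Scal^2=\frac{81}{17}|\Ric|^2\neq0$, and he asked which constant should replace $3$ in the homogeneous case. The same question makes sense without any symmetry, and it is the one we consider.

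In Section \ref{secballs} we prove (Theorem \ref{main}) that there is a universal constant $C$ such that, for every calibrated $G_2$-structure and every ball $B(o,r)$ with compact closure,
\begin{equation}\label{intro}
\inf_{B(o,r)}\big(\Scal^2-4.77\,|\Ric|^2\big)\le\frac{C}{r^4}.
\end{equation}
The Ricci tensor is not assumed to have a sign or to be bounded. The order $r^{-4}$ is optimal, and Lauret's example shows that the best coefficient lies between $81/17=4.7647\ldots$ and $4.77$. Thus \eqref{intro} determines it with an error of less than $0.12\%$. We do not prove that it equals $81/17$.

In Section \ref{seccomplete} we show that on a complete manifold \eqref{bryant} holds with $4.77$ in place of $3$, and with an error term tending to zero, if the integrals are taken against averages of the heat kernel. We also deduce from \eqref{intro} that a complete non-compact calibrated $G_2$-structure with $\Scal^2\ge k|\Ric|^2$ near infinity, $k>4.77$, must have quadratically decaying scalar curvature along some divergent sequence. The results of \cite{FFM} and \cite{Payne} on the calibrated case follow, the latter with $0.28$ in place of $0.79$.

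The proofs use no classification. On a solvmanifold the mean curvature vector is, up to sign, the logarithmic gradient of a positive harmonic function, the modular function. In Section \ref{secweights} we replace it by the logarithmic gradient of an arbitrary positive function and combine six weighted divergence identities into one inequality. The first of them is the formula for $d(\tau^3)$, where $\tau$ is the torsion form, on which \cite{Bryant,CI2,Payne} are based. The use of the Bochner formula for the logarithm of a positive solution of the heat equation goes back to Li and Yau \cite{LY}. Harmonic weights as a substitute for compactness appear in \cite{Garnett,LedW}, and the pairing of the Einstein tensor with a Hessian is used in \cite{DT}.

\section{Preliminaries on calibrated $G_2$-structures}

We follow the conventions of \cite{Bryant,LW}. Manifolds are smooth, connected and without boundary. In an adapted orthonormal coframe
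$$
\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},
$$
and we put $\psi=*\varphi$. Indices refer to an orthonormal frame, and repeated indices are summed. For $2$-tensors we write $\langle S,S'\rangle=S_{ij}S'_{ij}$, and $S_0=S-\frac17(\tr S)g$ is the trace-free part of $S$.

Let $d\varphi=0$. The torsion form is the $2$-form $\tau$ with values in $\mathfrak g_2$ such that $d\psi=\tau\wedge\varphi$. We define a function, a symmetric tensor and a vector field by
$$
q=\tfrac14\tau_{ij}\tau_{ij},\qquad N_{ij}=\tau_{ik}\tau_{jk},\qquad V=\tfrac16\big(*(\tau\wedge\tau\wedge\tau)\big)^\sharp .
$$
The following formulas can be found in \cite[Sections 2 and 3]{LW}; see also \cite{Bryant}:
\begin{gather}
\varphi_{ijk}\varphi_{abk}=\delta_{ia}\delta_{jb}-\delta_{ib}\delta_{ja}+\psi_{ijab},\qquad \tau_{ij}\varphi_{ijk}=0,\qquad \tau_{ij}\psi_{ijkl}=-2\tau_{kl},\label{contr}\\
\nabla_i\varphi_{jkl}=-\tfrac12\tau_{im}\psi_{mjkl},\qquad \nabla_i\tau_{ij}=0,\label{nabla}\\
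\Scal=-q,\qquad \Ric_{ij}=\tfrac14N_{ij}-\tfrac12\varphi_{jkl}\nabla_k\tau_{li},\label{ricci}\\
(d\tau)_{ijk}=S_{il}\varphi_{ljk}+S_{jl}\varphi_{ilk}+S_{kl}\varphi_{ijl},\qquad\text{where } S=\tfrac12N-\tfrac q3\,g-\Ric.\label{dtau}
\end{gather}
Moreover, by \cite[Corollary 7.6]{CI2}, in the form given in \cite[Lemma 2.4]{Payne},
\begin{equation}\label{divV}
\dv V=-\langle \Ric,N\rangle .
\end{equation}

To a tangent vector $H$ we associate the symmetric tensor
$$
L_{jl}=\tfrac12H_i\big(\varphi_{ijk}\tau_{lk}+\varphi_{ilk}\tau_{jk}\big)
$$
and the three numbers
$$
h=|H|^2,\qquad v=\langle V,H\rangle,\qquad z=N(H,H)\ge0 .
$$

\begin{lemma}\label{algebra}
We have
\begin{gather*}
\tr N=4q,\qquad |N|^2=4q^2,\qquad \tr L=0,\qquad L(H,H)=0,\\
\langle N,L\rangle=6v,\qquad |L|^2=4qh-\tfrac52z,\qquad |v|\le\tfrac15(q^2+qh).
\end{gather*}
\end{lemma}

\begin{proof}
Every element of $\mathfrak g_2$ is conjugate under $G_2$ to an element of a fixed maximal abelian subalgebra. So at a given point we may assume
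$$
\tau=a_1e^{23}+a_2e^{45}+a_3e^{67},\qquad a_1+a_2+a_3=0 .
$$
Then $\sum a_i^2=2q$, $\sum a_i^4=2q^2$, $\sum a_i^3=3a_1a_2a_3$ and $V=a_1a_2a_3\,e_1$. The tensor $N$ is diagonal with entries $0,a_1^2,a_1^2,a_2^2,a_2^2,a_3^2,a_3^2$, and the diagonal entries of $L$ are $H_1$ times $0,a_1,a_1,a_2,a_2,a_3,a_3$. This gives $\tr N$, $|N|^2$, $\tr L$ and $\langle N,L\rangle$. The identity $L(H,H)=0$ holds because $\varphi$ is skew-symmetric.

The polynomial $x^3-qx-a_1a_2a_3$ has three real roots, so $27|V|^2\le4q^3$. Hence $|v|\le\frac25q^{3/2}h^{1/2}\le\frac15(q^2+qh)$.

Finally, $L$ is the symmetric part of $K_{jl}=H_i\varphi_{ijk}\tau_{lk}$. By \eqref{contr},
$$
|K|^2=(h\delta_{kb}-H_kH_b)N_{kb}=4qh-z .
$$
Put $Y_k=H_i\tau_{ik}$, so that $|Y|^2=z$. Since $\tau\in\mathfrak g_2$ annihilates $\varphi$, we have $\tau_{ik}\varphi_{kjl}+\tau_{jk}\varphi_{ikl}+\tau_{lk}\varphi_{ijk}=0$, and therefore $K_{jl}-K_{lj}=-Y_k\varphi_{kjl}$. The skew-symmetric part of $K$ thus has squared norm $\frac64z$, and $|L|^2=4qh-z-\frac32z$.
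\end{proof}

\begin{lemma}\label{divergences}
Let $H$ be a gradient vector field and $A=\nabla H$. Then
\begin{align}
\dv(NH-qH)&=\langle N,A\rangle-q\tr A+\langle \Ric,L\rangle-3v,\label{div5}\\
\dv(2LH)&=\langle A,L\rangle+2\Ric(H,H)+\tfrac12z.\label{div6}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{nabla}, $\nabla_iN_{ij}=\tau_{ik}\nabla_i\tau_{jk}$. Also
$$
\tau_{ik}(d\tau)_{jik}=\tau_{ik}\nabla_j\tau_{ik}-2\tau_{ik}\nabla_i\tau_{jk}=2\nabla_jq-2\nabla_iN_{ij}.
$$
Using \eqref{dtau}, \eqref{contr} and Lemma \ref{algebra} we get
$$
H_j\nabla_i(N_{ij}-q\delta_{ij})=-\tfrac12H_j\tau_{ik}(d\tau)_{jik}=-\langle S,L\rangle=\langle\Ric,L\rangle-3v,
$$
which gives \eqref{div5}.

Next, $(2LH)_j=H_iH_l\varphi_{ijk}\tau_{lk}$. Since $A$ is symmetric, the derivative of the factor $H_i$ does not contribute to the divergence, and
$$
\dv(2LH)=\langle A,L\rangle+H_iH_l\varphi_{ijk}\nabla_j\tau_{lk}+H_iH_l\tau_{lk}\nabla_j\varphi_{ijk}.
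$$
By \eqref{ricci}, the second term equals $2\Ric(H,H)-\frac12z$. By \eqref{nabla} and \eqref{contr}, $\nabla_j\varphi_{ijk}=-\frac12\tau_{jm}\psi_{jmik}=\tau_{ik}$, so the third term equals $z$.
\end{proof}

\section{Weighted identities}\label{secweights}

Throughout, we write
$$
\kappa=4.77,\qquad f=\Scal^2-\kappa|\Ric|^2 .
$$
The letter $C$ denotes positive constants which may change from line to line and which depend neither on $M$ nor on $\varphi$.

Let $w$ be a smooth positive function on an open subset of $M$, and put
$$
H=-\nabla\log w,\qquad A=\nabla H,\qquad \sigma=\tr A-h=-\frac{\Delta w}{w},
$$
where $\Delta=\dv\nabla$. The weighted divergence of a vector field $X$ is
$$
\dv_wX=w^{-1}\dv(wX)=\dv X-\langle X,H\rangle .
$$
We will use the six vector fields $X_i$ of Table 1, where $R=\Ric$, together with the numbers $\lambda_i$ in its last column.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.35}
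\begin{tabular}{|c|c|c|c|r|}\hline
$i$&$X_i$&$I_i$&$J_i$&$\lambda_i\quad$\\\hline
1&$V$&$-\langle R,N\rangle-v$&$0$&$0.333$\\\hline
2&$RH+\frac12qH$&$\langle R,A\rangle-R(H,H)$&$\frac12q$&$1.240$\\\hline
3&$AH-\sigma H-\frac12hH$&$|A|^2+R(H,H)$&$-\sigma-\frac12h$&$1.500$\\\hline
4&$\frac12hH$&$A(H,H)$&$\frac12h$&$0.270$\\\hline
5&$NH-qH$&$\langle N,A\rangle+\langle R,L\rangle-3v-z$&$-q$&$-0.155$\\\hline
6&$2LH$&$\langle A,L\rangle+2R(H,H)+\frac12z$&$0$&$-0.261$\\\hline
\end{tabular}

\medskip
{\bf Table 1.} The six vector fields and their multipliers.
\end{center}

\begin{lemma}\label{six}
For $i=1,\dots,6$ we have $\dv_wX_i=I_i+\sigma J_i$.
\end{lemma}

\begin{proof}
The cases $i=1,5,6$ follow from \eqref{divV}, \eqref{div5} and \eqref{div6}, using $L(H,H)=0$. The case $i=2$ holds because $\Ric+\frac12qg$ is the Einstein tensor, which is divergence-free. The case $i=4$ follows from $\nabla h=2AH$ and $\dv_wH=\sigma$.

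For $i=3$, the Bochner formula gives $\dv(AH)=|A|^2+\Ric(H,H)+H(\tr A)$. Since $H(\tr A)-H(\sigma)=H(h)=2A(H,H)$, we obtain
$$
\dv_w(AH-\sigma H)=|A|^2+\Ric(H,H)+A(H,H)-\sigma^2,
$$
and it remains to subtract $\dv_wX_4$.
\end{proof}

The next lemma is purely algebraic. In it $R$ and $A$ are arbitrary symmetric tensors with prescribed traces, and the $I_i$ are defined by Table 1.

\begin{lemma}\label{certificate}
There is a constant $\delta>0$ with the following property. Let $\tau\in\mathfrak g_2$, $H\in\R^7$, and let $R$, $A$ be symmetric tensors on $\R^7$ with $\tr R=-q$ and $\tr A=h$. Then
$$
\mathcal L:=|R|^2-\frac{q^2}{\kappa}+\sum_{i=1}^6\lambda_iI_i\ \ge\ \delta\big(|R|^2+|A|^2+q^2+h^2\big).
$$
\end{lemma}

\begin{proof}
Put $P=R+0.62A$ and $n=1.5-0.62^2=1.1156$. Collecting terms,
\begin{equation}\label{collected}
\mathcal L=|P|^2+\langle P,U\rangle+n|A|^2+\langle A,W\rangle-\frac{q^2}{\kappa}+0.132\,v+0.0245\,z,
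\end{equation}
where
\begin{align*}
U&=-\lambda_1N+\lambda_5L+(\lambda_3-\lambda_2+2\lambda_6)H\otimes H\\
&=-0.333\,N-0.155\,L-0.262\,H\otimes H,\\
W&=\lambda_5N+\lambda_6L+\lambda_4H\otimes H-0.62\,U\\
&=0.05146\,N-0.1649\,L+0.43244\,H\otimes H .
\end{align*}
We split the first four terms of \eqref{collected} into trace parts and trace-free parts. The traces are
$$
\tr P=-q+0.62h,\qquad \tr U=-1.332q-0.262h,\qquad \tr W=0.20584q+0.43244h,
$$
and $\tr A=h$. So the trace parts add up to $\frac17(2.332\,q^2-1.598\,qh+1.77\,h^2)$. Completing the squares in the trace-free parts, we find
\begin{equation}\label{squares}
\mathcal L=\big|P_0+\tfrac12U_0\big|^2+n\big|A_0+\tfrac1{2n}W_0\big|^2+\Phi,
\end{equation}
with
$$
\Phi=\frac{2.332\,q^2-1.598\,qh+1.77\,h^2}{7}-\frac{q^2}\kappa+0.132\,v+0.0245\,z-\frac14\Big(|U_0|^2+\frac{|W_0|^2}{n}\Big).
$$

By Lemma \ref{algebra}, the trace-free part of $x_1N+x_2L+x_3H\otimes H$ has squared norm
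$$
\tfrac{12}7x_1^2\,q^2+\big(4x_2^2-\tfrac87x_1x_3\big)qh+\tfrac67x_3^2\,h^2+12x_1x_2\,v+\big(2x_1x_3-\tfrac52x_2^2\big)z .
$$
Let $(u_1,u_2,u_3)$ and $(w_1,w_2,w_3)$ be the coefficients of $U$ and $W$ displayed above, and put $s_{ij}=u_iu_j+w_iw_j/n$. Then
$$
\Phi=c_0\,q^2+c_1\,qh+c_2\,h^2+c_3\,v+c_4\,z,
$$
where the $c_i$ are the rational numbers in Table 2.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|r||l|r|}\hline
$s_{11}$&$0.1132627$&$c_0=\frac17(2.332-3s_{11})-\frac1{4.77}$&$0.074958$\\\hline
$s_{22}$&$0.0483993$&$c_1=\frac17(-1.598+2s_{13})-s_{22}$&$-0.246058$\\\hline
$s_{33}$&$0.2362707$&$c_2=\frac17(1.77-\frac32s_{33})$&$0.202228$\\\hline
$s_{12}$&$0.0440086$&$c_3=0.132-3s_{12}$&$-0.000026$\\\hline
$s_{13}$&$0.1071934$&$c_4=0.0245+\frac58s_{22}-\frac12s_{13}$&$0.001153$\\\hline
\end{tabular}

\medskip
{\bf Table 2.} Each error is less than one unit in the last digit shown.
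\end{center}
\medskip

We have $c_4z\ge0$, and $|c_3v|\le6\cdot10^{-6}(q^2+qh)$ by Lemma \ref{algebra}. Therefore
$$
\Phi\ge0.07495\,q^2-0.24607\,qh+0.20222\,h^2 .
$$
This quadratic form is positive definite, because
$$
0.24607^2<0.0606<4\cdot0.07495\cdot0.20222 .
$$
So $q^2+h^2\le C\Phi\le C\mathcal L$. Since $|U|$, $|W|$, $|\tr P|$ and $|\tr A|$ are at most $C(q+h)$, it follows from \eqref{squares} that $|P|^2+|A|^2\le C\mathcal L$. Hence also $|R|^2\le C\mathcal L$.
\end{proof}

\begin{proposition}\label{weighted}
There are universal constants $\delta_1,C>0$ such that the following holds. Let $\varphi$ be a calibrated $G_2$-structure on $M$, let $w$ be a smooth positive function on an open set $\Omega\subset M$, and let $\chi\ge0$ be a Lipschitz function with compact support in $\Omega$. Then
$$
\int_\Omega\big(f+\delta_1|\nabla\log w|^4\big)\chi^4w\le C\int_\Omega\Big(|\nabla\chi|^4w+\chi^4\,\frac{(\Delta w)^2}{w}\Big).
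$$
\end{proposition}

\begin{proof}
The tensor $\hat A=A-\frac\sigma7g$ has trace $h$. Put
$$
X=\sum_{i=1}^6\lambda_iX_i,\qquad E=|\Ric|^2+|\hat A|^2+q^2+h^2 .
$$
The terms $\sigma J_i$, and the change in $I_i$ when $A$ is replaced by $\hat A$, are bounded by $C(|\sigma|E^{1/2}+\sigma^2)$. We apply Lemma \ref{six}, and Lemma \ref{certificate} with $R=\Ric$ and $\hat A$ in place of $A$. This is allowed since $\tr\Ric=-q$ by \eqref{ricci}. We get
\begin{equation}\label{pointwise}
\dv_wX\ge\frac f\kappa+\delta E-C\big(|\sigma|E^{1/2}+\sigma^2\big)\ge\frac f\kappa+\frac\delta2E-C\sigma^2 .
\end{equation}
From Table 1 we see that $|X|\le C(E+\sigma^2)^{3/4}$. By the divergence theorem and Young's inequality,
\begin{align*}
\int_\Omega(\dv_wX)\,\chi^4w&=-4\int_\Omega\langle X,\nabla\chi\rangle\chi^3w\\
&\le\frac\delta4\int_\Omega(E+\sigma^2)\chi^4w+C\int_\Omega|\nabla\chi|^4w .
\end{align*}
Combining this with \eqref{pointwise} gives the result, since $E\ge h^2=|\nabla\log w|^4$ and $\sigma^2w=(\Delta w)^2/w$.
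\end{proof}

\section{Calibrated $G_2$-structures on geodesic balls}\label{secballs}

To apply Proposition \ref{weighted} we need weights for which $\int(\Delta w)^2/w$ is under control on an arbitrary manifold. We obtain them by averaging the heat flow in time.

\begin{lemma}\label{heat}
Let $\Omega$ be a Riemannian manifold, and let $u(t,x)$, $t>0$, be a smooth positive solution of $\partial_tu=\Delta u$ on $\Omega$ with $\int_\Omega u(t,\cdot)\le1$. Let $\eta\not\equiv0$ be a smooth real function with compact support in $(1,2)$. For $s>0$, the function
$$
w=\int_1^2\eta(t)^2\,u(st,\cdot)\,dt
$$
is smooth and positive, and
$$
\int_\Omega w\le\int_1^2\eta^2,\qquad\int_\Omega\frac{(\Delta w)^2}{w}\le\frac4{s^2}\int_1^2(\eta')^2 .
$$
\end{lemma}

\begin{proof}
Only the last inequality needs a proof. Integrating by parts in $t$,
$$
\Delta w=\int_1^2\eta^2\,(\partial_tu)(st,\cdot)\,dt=-\frac2s\int_1^2\eta\eta'\,u(st,\cdot)\,dt .
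$$
By the Cauchy--Schwarz inequality, $(\Delta w)^2\le4s^{-2}\,w\int_1^2(\eta')^2u(st,\cdot)\,dt$. Now divide by $w$ and integrate over $\Omega$.
\end{proof}

From now on we fix one such function $\eta$ with $\int_1^2\eta^2=1$.

\begin{theorem}\label{main}
There is a universal constant $C$ with the following property. Let $\varphi$ be a calibrated $G_2$-structure on a $7$-manifold $M$, not necessarily complete, and let $B(o,r)$ be a ball for $g_\varphi$ with compact closure. Then
$$
\inf_{B(o,r)}\big(\Scal^2-4.77\,|\Ric|^2\big)\le\frac C{r^4}.
$$
The statement is false if $4.77$ is replaced by a number smaller than $81/17$.
\end{theorem}

\begin{proof}
The last assertion follows from Example \ref{example}(i) below. For the inequality we may rescale $\varphi$ so that $r=1$. We may also assume that $f\ge0$ on $\Omega=B(o,1)$, since otherwise there is nothing to prove.

Let $\chi=\min\{1,\max\{0,3-4d(o,\cdot)\}\}$. This function has compact support in $\Omega$, it equals $1$ on $B(o,\frac12)$, and $|\nabla\chi|\le4$. Choose a smooth function $u_0\ge0$ with compact support in $B(o,\frac12)$ and $\int u_0=1$, and let $u$ be the minimal (Dirichlet) heat flow of $u_0$ on the connected manifold $\Omega$. Then $u$ is smooth and positive for $t>0$, $\int_\Omega u(t,\cdot)\le1$, and $u(t,\cdot)\to u_0$ in $L^2$ as $t\to0$ (see \cite{Grigoryan}). For $0<s\le1$ we consider the two weights
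$$
w_s=\int_1^2\eta(t)^2u(st,\cdot)\,dt,\qquad\tilde w_s=\int_1^2t\,\eta(t)^2u(st,\cdot)\,dt ,
$$
which are related by $\partial_sw_s=\Delta\tilde w_s$. Lemma \ref{heat} applies to both of them, with $\eta$ and $\sqrt t\,\eta$ respectively. Since $f\ge0$, Proposition \ref{weighted} gives
\begin{equation}\label{twobounds}
\int_\Omega f\chi^4w_s\le\frac C{s^2},\qquad\int_\Omega|\nabla\log\tilde w_s|^4\chi^4\tilde w_s\le\frac C{s^2}.
\end{equation}

We use the second inequality to show that the mass of $w_s$ cannot leave the support of $\chi$ too quickly. Let $m(s)=\int_\Omega\chi^4w_s$. Then $m(s)\to1$ as $s\to0$, and
$$
m'(s)=\int_\Omega\chi^4\Delta\tilde w_s=-4\int_\Omega\chi^3\langle\nabla\chi,\nabla\log\tilde w_s\rangle\,\tilde w_s .
$$
By H\"older's inequality, \eqref{twobounds} and $\int_\Omega\tilde w_s\le2$,
$$
|m'(s)|\le16\Big(\int_\Omega|\nabla\log\tilde w_s|^4\chi^4\tilde w_s\Big)^{1/4}\Big(\int_\Omega\tilde w_s\Big)^{3/4}\le\frac C{\sqrt s}.
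$$
Thus $m(s)\ge1-C\sqrt s$, and there is a universal number $s_0\in(0,1]$ with $m(s_0)\ge\frac12$. The first inequality in \eqref{twobounds} now gives $\frac12\inf_\Omega f\le Cs_0^{-2}$.
\end{proof}

The following two examples show how precise the theorem is.

\begin{example}\label{example}
For $c>0$, consider on the complex Heisenberg group $G$ a left-invariant coframe $\alpha^1,\dots,\alpha^6$ with structure equations
$$
\left\{\begin{array}{l}
d\alpha^1=d\alpha^2=d\alpha^3=d\alpha^4=0,\\[2pt]
d\alpha^5=c\,(\alpha^{13}-\alpha^{24}),\\[2pt]
d\alpha^6=c\,(\alpha^{14}+\alpha^{23}).
\end{array}\right.
$$
Let $a(t)$ and $b(t)$ be positive functions on an interval $I$. On $I\times G$ put $e^i=a\alpha^i$ for $i\le4$, $e^j=b\alpha^j$ for $j=5,6$, $e^7=dt$, and
$$
\varphi=-e^{127}-e^{347}+e^{567}-e^{136}+e^{145}+e^{235}+e^{246}.
$$
This is a $G_2$-form with adapted coframe $(e^7,e^1,-e^2,e^3,-e^4,-e^6,e^5)$, and
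$$
d\varphi=\big(cb^2+(a^2b)'\big)\,(\alpha^{136}-\alpha^{246}-\alpha^{145}-\alpha^{235})\wedge dt .
$$
Write $x=a'/a$, $y=b'/b$ and $p=cb/a^2$. The Ricci tensor of a slice $\{t\}\times G$ has eigenvalues $-p^2$ on $e_1,\dots,e_4$ and $p^2$ on $e_5,e_6$. Hence the Ricci tensor of $g_\varphi$ is diagonal, with
\begin{align*}
\Ric_{ii}&=-p^2-x'-(4x+2y)x\qquad(i\le4),\\
\Ric_{jj}&=p^2-y'-(4x+2y)y\qquad\ \ (j=5,6),\\
\Ric_{77}&=-4(x'+x^2)-2(y'+y^2).
\end{align*}

(i) Let $I=\R$, $c=4$, $a=e^{-t}$ and $b=e^{-2t}$. Then $\varphi$ is closed. It is the left-invariant form on the solvable Lie group with Lie algebra $\mathfrak g_{28}$ given in \cite[Table 3]{FFM}, so its metric is complete. We find
$$
\Ric=\mathrm{diag}(-24,-24,-24,-24,0,0,-12),\qquad\Scal=-108,\qquad|\Ric|^2=2448 .
$$
Therefore $\Scal^2=\frac{81}{17}|\Ric|^2$, which is the value found by Lauret \cite{Lauret}. For $k<81/17$ the function $\Scal^2-k|\Ric|^2$ is a positive constant, while balls of every radius have compact closure.

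(ii) Let $I=(0,\infty)$, $c=3$, $a=t^{-1/2}$ and $b=t^{-2}$. Again $\varphi$ is closed, and
$$
\Ric=-t^{-2}\,\mathrm{diag}\big(\tfrac{25}2,\tfrac{25}2,\tfrac{25}2,\tfrac{25}2,5,5,15\big),\qquad f=1332\,t^{-4}.
$$
A ball of radius $r$ centered on the slice $t=2r$ has compact closure, and $f\ge16\,r^{-4}$ on it. So the right-hand side in Theorem \ref{main} cannot be omitted, and its order is optimal.
\end{example}

\section{Complete calibrated $G_2$-structures}\label{seccomplete}

We first extend Bryant's inequality \eqref{bryant}. On a complete manifold with heat kernel $p_t(x,y)$ and base point $o$, let
$$
k_s=\int_1^2\eta(t)^2\,p_{st}(o,\cdot)\,dt,\qquad s>0 .
$$

\begin{theorem}\label{integral}
There is a universal constant $C$ such that, for every calibrated $G_2$-structure with complete metric, every base point and every $s>0$,
$$
\int_M\Scal^2\,k_s\le4.77\int_M|\Ric|^2\,k_s+\frac C{s^2},
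$$
where the integrals take values in $[0,\infty]$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{weighted} with $w=k_s$ and $\chi=\min\{1,\max\{0,2-d(o,\cdot)/\rho\}\}$, which has compact support by completeness. By Lemma \ref{heat},
$$
\int_{B(o,\rho)}\Scal^2\,k_s\le\kappa\int_M|\Ric|^2\,k_s+\frac C{\rho^4}+\frac C{s^2},
$$
and we let $\rho\to\infty$.
\end{proof}

The pointwise consequences follow directly from Theorem \ref{main}.

\begin{corollary}\label{cor}
Let $\varphi$ be a calibrated $G_2$-structure on $M$ such that $g_\varphi$ is complete.
\begin{enumerate}
\item[(i)] We have $\inf_M\big(\Scal^2-4.77\,|\Ric|^2\big)\le0$. In particular, if the scalar curvature is bounded away from zero, then $\inf_M\Scal^2/|\Ric|^2\le4.77$.
\item[(ii)] If $M$ is non-compact and $\Scal^2\ge k|\Ric|^2$ outside a compact set for some $k>4.77$, then
$$
\liminf_{x\to\infty}\ d(o,x)^4\Scal(x)^2\le\frac{Ck}{k-4.77},
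$$
with a universal constant $C$.
\item[(iii)] The metric cannot satisfy $-k_2\,g\le\Ric\le-k_1\,g$ with constants $0<k_1\le k_2$ such that $k_1/k_2\ge0.28$.
\end{enumerate}
\end{corollary}

\begin{proof}
All balls have compact closure, so the first part of (i) follows by letting $r\to\infty$ in Theorem \ref{main}. Wherever $\Scal^2\ge k|\Ric|^2$, we have $f\ge(1-\kappa/k)\Scal^2$. This gives the second part of (i).

For (ii), apply Theorem \ref{main} to a ball of radius $r$ whose center is at distance $2r$ from $o$. It contains a point $x$ with $r\le d(o,x)\le3r$ and $f(x)\le Cr^{-4}$. For large $r$ the pinching holds at $x$, and the claim follows.

For (iii), let $\mu_1,\dots,\mu_7\in[k_1,k_2]$ be the eigenvalues of $-\Ric$. Summing the inequalities $(\mu_i-k_1)(k_2-\mu_i)\ge0$, we obtain
$$
|\Ric|^2\le(k_1+k_2)|\Scal|-7k_1k_2\le\frac{(k_1+k_2)^2}{28\,k_1k_2}\,\Scal^2 .
$$
If $k_1/k_2\ge0.28$, then $\Scal^2\ge4.78\,|\Ric|^2$ and $\Scal\le-7k_1$. This contradicts (i).
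\end{proof}

Since $|\Ric_0|^2=|\Ric|^2-\frac17\Scal^2$ and $\frac1{4.77}-\frac17>\frac1{15}$, part (i) shows that every complete calibrated $G_2$-structure satisfies
$$
\sup_M\Big(|\Ric_0|^2-\tfrac1{15}\Scal^2\Big)\ge0 .
$$
If the metric is Einstein, then $\Scal$ is constant and $\Ric_0=0$, so $\Scal=0$ and $\varphi$ is parallel. On a solvmanifold a left-invariant Ricci-flat metric is flat \cite{AK}, and we recover the theorem of \cite{FFM} on calibrated structures.

\begin{remark}
Two questions are left open. The first is whether Theorem \ref{main} holds with every coefficient greater than $81/17$; we have proved it only for coefficients at least $4.77$. The second is Bryant's question \cite[Remark 12]{Bryant} whether a non-parallel calibrated $G_2$-structure on a small ball can be Einstein. For such a structure Theorem \ref{main} gives only the bound $r^2|\Scal|\le C$ on relatively compact balls, which was already obtained in \cite{Payne}.
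\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} D.~V. Alekseevskii, B.~N. Kimel'fel'd, Structure of homogeneous Riemann spaces with zero Ricci curvature, \emph{Funct. Anal. Appl.} \textbf{9} (1975), 97--102.

\bibitem{Bryant} R.~L. Bryant, Some remarks on $G_2$-structures, \emph{Proceedings of the G\"okova Geometry-Topology Conference 2005}, 75--109; arXiv:math/0305124.

\bibitem{CI} R. Cleyton, S. Ivanov, On the geometry of closed $G_2$-structures, \emph{Comm. Math. Phys.} \textbf{270} (2007), 53--67.

\bibitem{CI2} R. Cleyton, S. Ivanov, Curvature decomposition of $G_2$-manifolds, \emph{J. Geom. Phys.} \textbf{58} (2008), 1429--1449.

\bibitem{DT} C. De Lellis, P.~M. Topping, Almost-Schur lemma, \emph{Calc. Var. Partial Differential Equations} \textbf{43} (2012), 347--354.

\bibitem{FFM} M. Fern\'andez, A. Fino, V. Manero, $G_2$-structures on Einstein solvmanifolds, \emph{Asian J. Math.} \textbf{19} (2015), 321--342; arXiv:1207.3616.

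\bibitem{Garnett} L. Garnett, Foliations, the ergodic theorem and Brownian motion, \emph{J. Funct. Anal.} \textbf{51} (1983), 285--311.

\bibitem{Grigoryan} A. Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds}, AMS/IP Studies in Advanced Mathematics \textbf{47}, Amer. Math. Soc., 2009.

\bibitem{Lauret} J. Lauret, Laplacian solitons: questions and homogeneous examples, \emph{Differential Geom. Appl.} \textbf{54} (2017), 345--360; arXiv:1703.01853.

\bibitem{LedW} F. Ledrappier, X. Wang, An integral formula for the volume entropy with applications to rigidity, \emph{J. Differential Geom.} \textbf{85} (2010), 461--477.

\bibitem{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} \textbf{156} (1986), 153--201.

\bibitem{LW} J.~D. Lotay, Y. Wei, Laplacian flow for closed $G_2$ structures: Shi-type estimates, uniqueness and compactness, \emph{Geom. Funct. Anal.} \textbf{27} (2017), 165--233; arXiv:1504.07367.

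\bibitem{Payne} A. Payne, Closed $G_2$-structures with negative Ricci curvature, arXiv:2310.19553.

\end{thebibliography}

\end{document}
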